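\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[pdfborder={0 0 0}]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{realization}{Realization Theorem}
\newtheorem*{equivalence}{Equivalence Theorem}
\newtheorem*{recognition}{Recognition Theorem}

\DeclareMathOperator*{\holim}{holim}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Kos}{Kos}
\DeclareMathOperator{\Tor}{Tor}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\Lotimes}{\otimes^{\mathbb{L}}}
\newcommand{\kos}{/\!/}
\newcommand{\odd}{\mathfrak{o}}

\title[Truncated simplicial algebras are plus constructions]{Truncated simplicial algebras are\\plus constructions of ordinary rings}
\author{Claude}
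\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove an analogue for commutative rings of the theorem of Kan and Thurston. Every simplicial commutative ring with finitely many nonzero homotopy groups is the derived zero locus of finitely many functions on an ordinary affine scheme, and is the plus construction of an ordinary ring at an idempotent ideal. The homotopy theory of such simplicial rings is recovered from ordinary rings by inverting Tor-isomorphisms. Under a countability hypothesis, we determine which simplicial algebras are plus constructions, and hence which connected simplicial algebras are Andr\'e-Quillen completions of ordinary algebras.
\end{abstract}

\maketitle

Fix a commutative ring $k$, and write $s\calA$ for the model category \cite{QHA} of simplicial commutative unital $k$-algebras. We call $A\in s\calA$ \emph{ordinary} if it is constant, \emph{$n$-truncated} if $\pi_iA=0$ for $i>n$, and \emph{truncated} if it is $n$-truncated for some $n$. A map $B\to A$ is \emph{acyclic} if it is surjective on $\pi_0$ and the multiplication $A\Lotimes_BA\to A$ is a weak equivalence. Such a map is an isomorphism on Andr\'e-Quillen homology. Each idempotent ideal $I=I^2$ of an ordinary algebra $R$ determines an essentially unique acyclic map $R\to R^+_I$ with $\pi_0R_I^+=R/I$, the \emph{plus construction}. Our main result is that every truncated algebra arises in this way.

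\begin{realization}
Let $A$ be an $n$-truncated simplicial commutative $k$-algebra.
\begin{enumerate}[\upshape(1)]
\item There is an ordinary $k[x_1,\dots,x_n]$-algebra $R$ with $A\simeq R\Lotimes_{k[x_1,\dots,x_n]}k$.
\item There is an ordinary $k$-algebra $R$ with an idempotent ideal $I$ such that $A\simeq R^+_I$. If $k$ is a domain, then $R$ may be taken to be a domain.
\end{enumerate}
For fixed $n$, both constructions are functorial in $A$.
\end{realization}

Thus an affine derived scheme with bounded structure sheaf is a derived fiber of a map from a classical scheme to affine space, and it admits a formally \'etale closed immersion into a classical scheme. The rings $R$ are usually not Noetherian, but an algebra $A$ of finite type is a retract of a Koszul complex over a finitely generated ring (Corollary \ref{finiteType}).

The model for part (2) is the theorem of Kan and Thurston \cite{KT} that every connected space is the plus construction of an aspherical space. That theorem leads to a description of the homotopy category of connected spaces in terms of groups with a perfect normal subgroup \cite{KT,BDH}. For rings there is a corresponding description of the whole homotopy theory. Let $\calP$ be the category of pairs $(R,I)$ as above, a morphism being an algebra map which carries one ideal into the other. Call a morphism a \emph{Tor-equivalence} if it induces an isomorphism on $\Tor_*^R(R/I,R/I)$. Let $s\calA_n\subset s\calA$ and $\calP_n\subset\calP$ be the full subcategories on which $A$, respectively $R_I^+$, is $n$-truncated.

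\begin{equivalence}
The plus construction induces an equivalence from the simplicial localization of $\calP_n$ at the Tor-equivalences to the simplicial localization of $s\calA_n$ at the weak equivalences. The same holds for $\bigcup_n\calP_n$ and $\bigcup_ns\calA_n$.
\end{equivalence}

Here the analogy with spaces stops, since not every simplicial algebra is a plus construction. The next theorem says which ones are.

\begin{recognition}
Let $k$ be Noetherian, and let $A\in s\calA$ be such that $\pi_*A$ is a countably generated $k$-module. The following are equivalent:
\begin{enumerate}[\upshape(i)]
\item $A$ is weakly equivalent to a plus construction of an ordinary algebra;
\item $A$ is the homotopy colimit of a sequence of truncated algebras.
\end{enumerate}
If $k$ is a field of characteristic zero and $\pi_0A=k$, these are also equivalent to:
\begin{enumerate}[\upshape(i)]
\setcounter{enumi}{2}
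\item for each field $K\supseteq k$, every map from $A$ to the free simplicial $K$-algebra $K[t]$ on a class of degree two is null, that is, factors through $k$ in the homotopy category.
\end{enumerate}
\end{recognition}

Our starting point was Donovan's theorem \cite{Don} that a connected simplicial non-unital algebra over a field is equivalent to its Andr\'e-Quillen completion, in the sense of Radulescu-Banu \cite{RB}. That result concerns the unstable Adams spectral sequence of connected objects, and one would like to know how much of this homotopy theory is visible in the ordinary rings for which Andr\'e-Quillen homology was invented. Combined with Donovan's theorem, the recognition theorem identifies the connected algebras of countable type which are completions of ordinary algebras (Corollary \ref{completions}). In particular, the unstable Adams spectral sequence of any truncated connected algebra is that of an ordinary algebra.

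Plus constructions for algebras have been studied by Livernet \cite{Liv}, by Chataur, Rodr\'\i guez and Scherer \cite{CRS}, and by Lawson \cite{Law}, who relates them to derived completion. The closest earlier work is that of Hebestreit and Scholze \cite{HS}, where $R_I^+$ is written $R/I^\infty$. They classify the acyclic maps out of a given ring, extending the almost ring theory of \cite{GR}, and they exhibit the exterior algebras on finitely many classes of degree one as plus constructions. As far as we know, the image of the construction has not been determined before. Crossed cubes \cite{Lod,Ell} and, for $n=1$, quasi-ideals \cite{Dri} are earlier algebraic models of $n$-types, and they suggested the construction in Section \ref{sec:tower}.

Kan and Thurston assemble their groups by amalgamation. This method is not available for commutative rings: over a field, the homotopy pushout $k\Lotimes_{k[x]/(x^2)}k$ of ordinary algebras is not a plus construction, by Corollary \ref{finiteCell}. We use a pullback instead. We regard $A$ as the fiber at the origin of the constant family over the affine line, and alter the family away from the origin. The fiber is unchanged, while the homotopy groups of the total space move down by one degree.

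Section \ref{sec:plus} recalls the plus construction and gives a model for it built from Koszul complexes. The realization theorem is proved in Section \ref{sec:tower} and the equivalence theorem in Section \ref{sec:relationship}. The recognition theorem occupies Sections \ref{sec:completions} and \ref{sec:charZero}, and the appendix contains the facts about differential graded algebras needed for condition (iii).

\section{The plus construction}\label{sec:plus}

Acyclic maps are closed under composition, derived base change and filtered colimits. If $B\to A$ is acyclic, then base change for the cotangent complex gives $L_{A/B}\simeq L_{(A\Lotimes_BA)/A}\simeq0$. By the \emph{kernel} of an acyclic map we mean its kernel on $\pi_0$. We will use the following classification.

\begin{thm}[{Hebestreit-Scholze \cite[Theorem A]{HS}}]\label{HStheorem}
Let $B$ be a simplicial commutative ring. Taking kernels is an equivalence from the $\infty$-category of acyclic maps out of $B$ to the poset of idempotent ideals of $\pi_0B$. The acyclic map with kernel $I$ is the map from $B$ to the homotopy limit of the Amitsur complex of $B\to\pi_0B/I$.
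\end{thm}

To obtain a strict functor, factor $B\to\pi_0B/I$ functorially as a cofibration $B\to C$ followed by a weak equivalence, and use the Bousfield-Kan homotopy limit \cite{BK} to define
\[B_I^+:=\holim_{[s]\in\Delta}C^{\otimes_B(s+1)}.\]
The algebra $B^+_I$ and the map $B\to B_I^+$ are then natural in the pair $(B,I)$.

\begin{lem}\label{invariance}
The map $B\to B^+_{(0)}$ is a weak equivalence. If $B\to B'$ is acyclic and $I'\subset\pi_0B'$ is an idempotent ideal, then its preimage $I\subset\pi_0B$ is idempotent, and $B_I^+\to (B')^+_{I'}$ is a weak equivalence.
\end{lem}
\begin{proof}
The identity of $B$ is acyclic with kernel $(0)$, and the composite $B\to B'\to(B')^+_{I'}$ is acyclic with kernel $I$. Both statements now follow from Theorem \ref{HStheorem}.
\end{proof}

In particular, suppose that $B$ is $0$-truncated and that $B\to A$ is acyclic with kernel $I$. Then we have natural weak equivalences
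\begin{equation}\label{zigzag}
A\longrightarrow A^+_{(0)}\longleftarrow B^+_I\longrightarrow(\pi_0B)^+_I.
\end{equation}
So to prove that $A$ is a plus construction of an ordinary algebra, it is enough to find an acyclic map to $A$ from a $0$-truncated algebra.

We need a second model for $R_I^+$. Given an ordinary algebra $R$, a flat $R$-module $F$ and a linear map $\varepsilon:F\to R$, set
\[\Kos(R,\varepsilon):=R\Lotimes_{\Sym_RF}R,\]
where the two maps $\Sym_RF\to R$ are induced by $\varepsilon$ and by zero. We compute this by the two-sided bar construction $[q]\mapsto(\Sym_RF)^{\otimes_Rq}$. It is levelwise flat over $R$, is functorial in $(R,F,\varepsilon)$, and commutes with filtered colimits of such triples. When $F=R^r$ and $\varepsilon=(a_1,\dots,a_r)$, it is the \emph{Koszul algebra}
\[R\kos(a_1,\dots,a_r)\simeq R\Lotimes_{k[x_1,\dots,x_r]}k.\]
The homotopy of this algebra is the Koszul homology of $a_1,\dots,a_r$, so it is $r$-truncated.

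\begin{prop}\label{koszulModel}
If $R$ is ordinary, then $R_I^+$ is weakly equivalent to the colimit of a directed system of Koszul algebras $R'\kos(a_1,\dots,a_r)$, with each $R'$ a finitely generated $k$-subalgebra of $R$.
\end{prop}
\begin{proof}
Let $F$ be the free $R$-module on symbols $e_a$, for $a\in I$, and put $\varepsilon(e_a)=a$. For each $a\in I$ choose an expression $a=\sum b_ic_i$ with $b_i,c_i\in I$, and define $\theta:F\to F$ by $\theta(e_a)=\sum b_ie_{c_i}$. Then $\varepsilon\theta=\varepsilon$ and $\theta F\subset IF$. The module
\[F_\infty:=\colim\bigl(F\overset{\theta}{\longrightarrow}F\overset{\theta}{\longrightarrow}\cdots\bigr)\]
is therefore flat, satisfies $F_\infty=IF_\infty$, and carries a map $\varepsilon_\infty:F_\infty\to R$ with image $I$.

Let $A=\Kos(R,\varepsilon_\infty)$. Then $\pi_0A=R/I$, and $A\Lotimes_RR/I\simeq R/I$ because $F_\infty/IF_\infty=0$. Hence the inclusion $A\to A\Lotimes_RA$ of the right factor becomes an equivalence on applying $-\Lotimes_A\pi_0A$. This functor does not change the lowest nonzero homotopy group of a connective $A$-module, so the cofiber of the inclusion is zero. Thus $R\to A$ is acyclic with kernel $I$, and $A\simeq R_I^+$.

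Now consider triples $(j,R',S)$, where $j\geq0$, $R'\subset R$ is a finitely generated subalgebra, and $S\subset I\cap R'$ is finite. Put $F_{R',S}=\bigoplus_{a\in S}R'e_a$. Declare $(j,R',S)\leq(l,R'',S')$ when $j\leq l$, $R'\subset R''$ and $\theta^{l-j}F_{R',S}\subset F_{R'',S'}$. This ordering is directed, and the colimit of the triples $(R',F_{R',S},\varepsilon)$ is $(R,F_\infty,\varepsilon_\infty)$. Applying $\Kos$ gives the required system.
\end{proof}

\section{The Rees tower}\label{sec:tower}

The realization theorem will follow from a relative statement.

\begin{prop}\label{factorization}
Fix $n\geq0$. A map $B\to A$ from a $0$-truncated algebra to an $n$-truncated algebra has a factorization
\[B\longrightarrow T_BA\longrightarrow A,\]
functorial in commutative squares, in which $T_BA$ is $0$-truncated and $T_BA\to A$ is acyclic.
\end{prop}

The basic step is as follows. Given a levelwise surjection $p:P\to A$ in $s\calA$ with kernel $J$, define
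\[E(p):=\cdots\oplus Jx^{-2}\oplus Jx^{-1}\oplus P\oplus Px\oplus Px^2\oplus\cdots\ \subset\ P[x^{\pm1}].\]
Since $J$ is an ideal, this is a simplicial $P[x]$-subalgebra. It is the extended Rees algebra of the filtration $P\supset J=J=\cdots$, and it is also the pullback $A[x]\times_{A[x^{\pm1}]}P[x^{\pm1}]$.

\begin{lem}\label{step}
The element $x$ is a non-zero-divisor on each level of $E(p)$, and $E(p)/xE(p)\cong A$. If $P$ is $0$-truncated, then
\[\pi_iE(p)\cong\bigoplus_{q\geq1}(\pi_{i+1}A)x^{-q}\qquad\text{for }i\geq1.\]
If $P$ and $A$ are both $0$-truncated, then $\pi_0E(p)$ is a subalgebra of $(\pi_0P)[x^{\pm1}]$.
\end{lem}
\begin{proof}
Multiplication by $x$ is an isomorphism from each summand to the next, except that it maps $Jx^{-1}$ to $P$ by the inclusion. So it is injective with cokernel $P/J=A$. For the remaining statements use the exact sequence
\[\pi_{i+1}P\longrightarrow\pi_{i+1}A\longrightarrow\pi_iJ\longrightarrow\pi_iP.\]
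If $P$ is $0$-truncated, this gives $\pi_iJ\cong\pi_{i+1}A$ for $i\geq1$. If also $\pi_1A=0$, it shows that $\pi_0J\to\pi_0P$ is injective.
\end{proof}

Given $B\to A$ with $B$ $0$-truncated, we recursively define a $B[x_1,\dots,x_j]$-algebra $E^j$, beginning with $E^0=A$. Form the polynomial algebra over $B[x_1,\dots,x_j]$ on the set $E^j_0$ of vertices of $E^j$, and functorially factor its evaluation map as a trivial cofibration followed by a fibration:
\[B[x_1,\dots,x_j][E_0^j]\overset{\sim}{\longrightarrow}P^j\overset{p^j}{\longrightarrow}E^j.\]
Then $P^j$ is $0$-truncated. The map $p^j$ is a fibration of simplicial abelian groups which is onto in level zero, so it is onto in every level. Set $E^{j+1}:=E(p^j)$, and name the new variable $x_{j+1}$. The identifications $E^{j+1}/x_{j+1}E^{j+1}\cong E^j$ give the \emph{Rees tower}
\[\cdots\longrightarrow E^2\longrightarrow E^1\longrightarrow E^0=A,\]
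which is natural in the map $B\to A$.

\begin{lem}\label{tower}
For every $m$, the map $E^m\Lotimes_{k[x_1,\dots,x_m]}k\to A$ is a weak equivalence. If $A$ is $n$-truncated and $m\geq n$, then $E^m$ is $0$-truncated.
\end{lem}
\begin{proof}
By Lemma \ref{step}, the elements $x_m,\dots,x_1$ act successively as non-zero-divisors on each level of $E^m$, with quotient the corresponding level of $A$. The higher Tor groups against $k$ therefore vanish levelwise, which proves the first statement. For the second, Lemma \ref{step} shows by induction that $\pi_iE^m=0$ whenever $i\geq1$ and $i+m>n$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{factorization}]
We adjoin roots of the variables, as in the examples of \cite{HS}. Let
\[V_m:=\bigcup_{r\geq0}k[x_1^{1/2^r},\dots,x_m^{1/2^r}],\]
a free $k[x_1,\dots,x_m]$-module, and let $V_m\to k$ send all the roots to zero. For $m=1$ the kernel $\mathfrak m$ of this map is idempotent, and it is flat, being an increasing union of free modules. So $\mathfrak m\Lotimes_{V_1}k=\mathfrak m/\mathfrak m^2=0$, and $V_1\to k$ is acyclic. By base change and composition, so is $V_m\to k$.

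For any $m\geq n$, put $T:=E^m\otimes_{k[x_1,\dots,x_m]}V_m$. By flatness and Lemma \ref{tower}, $T$ is $0$-truncated and
\[T\Lotimes_{V_m}k\simeq E^m\Lotimes_{k[x_1,\dots,x_m]}k\simeq A.\]
Thus the map $T\to A$ is a derived base change of $V_m\to k$, and is acyclic. We define $T_BA$ to be $T$ for $m=n$.
\end{proof}

\begin{proof}[Proof of the realization theorem]
Take $B=k$. For (1), let $R=\pi_0E^n$ and apply Lemma \ref{tower}. For (2), let $R=\pi_0T_kA$ and apply \eqref{zigzag}. If $k$ is a domain, take $m=n+1$ in the previous proof instead. By Lemma \ref{step}, $\pi_0E^{n+1}$ embeds in $k[x_1,\dots,x_n][E^n_0][x_{n+1}^{\pm1}]$. By flatness, $\pi_0T$ then embeds in the domain $V_{n+1}[E^n_0][x_{n+1}^{-1}]$.
\end{proof}

Neither part can be proved with Noetherian rings. An idempotent ideal in a Noetherian ring is generated by an idempotent element, and then $R_I^+\simeq R/I$. Over a Noetherian ring, vanishing of the first Koszul homology forces vanishing of all the higher Koszul homology. What remains true is the following.

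\begin{cor}\label{finiteType}
Suppose that $k$ is Noetherian and that $A$ is $n$-truncated, with $\pi_0A$ a finitely generated $k$-algebra and each $\pi_iA$ a finitely generated $\pi_0A$-module. Then $A$ is a retract, in the homotopy category, of a Koszul algebra $R'\kos(a_1,\dots,a_n)$ with $R'$ an ordinary finitely generated $k$-algebra.
\end{cor}
\begin{proof}
Write the ring $R$ of part (1) as the directed union of its finitely generated $k[x_1,\dots,x_n]$-subalgebras $R'$. Then $A\simeq\colim R'\kos(x_1,\dots,x_n)$, and every term is $n$-truncated. The hypotheses imply that $A$ has a cellular model $C$ with finitely many cells in each dimension \cite[Proposition 3.1.5]{LurieThesis}. Let $C'\subset C$ be the subalgebra on the cells of dimension at most $n+1$. For $n$-truncated $D$, restriction $[C,D]\to[C',D]$ is a bijection of sets of homotopy classes. Since $C'$ has finitely many cells, $[C',-]$ commutes with directed colimits. So the equivalence from $C$ to the colimit factors up to homotopy through one of its terms.
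\end{proof}

\section{Relationship between idempotent ideals and truncated algebras}\label{sec:relationship}

We first check that the two notions of equivalence correspond.

\begin{lem}\label{torEquivalence}
A morphism of $\calP$ is a Tor-equivalence if and only if it induces a weak equivalence of plus constructions.
\end{lem}
\begin{proof}
Write $S=R/I$ and $A=R^+_I$, so that $S=\pi_0A$. Acyclicity gives
\[S\Lotimes_RS\simeq S\Lotimes_A(A\Lotimes_RA)\Lotimes_AS\simeq S\Lotimes_AS,\]
so a weak equivalence of plus constructions is a Tor-equivalence. Conversely, a Tor-equivalence is an isomorphism on $S=\Tor_0^R(S,S)$ and a weak equivalence on $S\Lotimes_RS$. The term of the Amitsur complex in cosimplicial degree $s$ is the $s$-fold derived tensor power of $S\Lotimes_RS$ over $S$. We therefore get a weak equivalence in each cosimplicial degree, and so on homotopy limits.
\end{proof}

\begin{proof}[Proof of the equivalence theorem]
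Two functors which preserve weak equivalences induce inverse equivalences of simplicial localizations, provided that both composites are joined to the identity by zig-zags of natural weak equivalences \cite[\S3]{DK}. It is therefore enough to construct such an inverse for the plus construction.

For an acyclic map $B\to A$ with $B$ $0$-truncated, let $\langle B\rangle\in\calP$ denote the pair formed by $\pi_0B$ and the kernel of the map. Define
\[\Psi:s\calA_n\longrightarrow\calP,\qquad\Psi(A):=\langle T_kA\rangle.\]
By \eqref{zigzag}, there is a natural zig-zag of weak equivalences between $A$ and the plus construction of $\Psi(A)$. In particular $\Psi$ takes values in $\calP_n$, and by Lemma \ref{torEquivalence} it sends weak equivalences to Tor-equivalences.

For the other composite, let $(R,I)\in\calP_n$ and $A=R^+_I$. The functoriality in Proposition \ref{factorization} provides natural maps
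\[R\longrightarrow T_RA\longleftarrow T_kA\]
of $0$-truncated algebras over $A$, and each of the three maps to $A$ is acyclic. We obtain natural morphisms
\[(R,I)\longrightarrow\langle T_RA\rangle\longleftarrow\Psi(A)\]
in $\calP_n$. By the naturality of \eqref{zigzag}, they induce weak equivalences of plus constructions, so they are Tor-equivalences. This proves the theorem for fixed $n$. The hammock localization of \cite{DK} commutes with increasing unions, which gives the last statement.
\end{proof}

As a further application, one can recognize the truncated simplicial commutative rings among $E_\infty$-rings. Acyclic maps of connective $E_\infty$-rings are defined by the same two conditions as before.

\begin{cor}
A connective $E_\infty$-ring with finitely many nonzero homotopy groups underlies a simplicial commutative ring if and only if it receives an acyclic map from an ordinary commutative ring.
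\end{cor}
\begin{proof}
Passage to the underlying $E_\infty$-ring preserves derived tensor products, so necessity follows from the realization theorem. By \cite[Theorem B]{HS}, acyclic maps out of a connective $E_\infty$-ring are again classified by their kernels, which are idempotent ideals. So the target of an acyclic map out of $R$ with kernel $I$ is the $E_\infty$-ring underlying $R_I^+$.
\end{proof}

\section{Plus constructions and completions}\label{sec:completions}

The part of the recognition theorem which is special to characteristic zero is the following, to be proved in Section \ref{sec:charZero}.

\begin{prop}\label{charZeroProp}
Let $k$ be a field of characteristic zero, and suppose that $\pi_0A=k$.
\begin{enumerate}[\upshape(a)]
\item If $A$ is a directed colimit of truncated algebras, then $A$ satisfies condition \textup{(iii)}.
\item If $A$ satisfies condition \textup{(iii)}, then $A$ is a directed homotopy colimit of algebras whose total homotopy is finite dimensional.
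\end{enumerate}
\end{prop}

Countability enters only through the next lemma.

\begin{lem}\label{countable}
Let $k$ be Noetherian, and let $A$ be the homotopy colimit of a directed system $\{A_\lambda\}_{\lambda\in\Lambda}$. If $\pi_*A$ and all the $\pi_*A_\lambda$ are countably generated $k$-modules, then $A$ is the homotopy colimit of a sequence $A_{\lambda_1}\to A_{\lambda_2}\to\cdots$.
\end{lem}
\begin{proof}
Choose a nonempty countable directed subset $\Lambda_1\subset\Lambda$ such that the images of the $\pi_*A_\lambda$, for $\lambda\in\Lambda_1$, generate $\pi_*A$. Suppose $\Lambda_j$ has been chosen. For each $\lambda\in\Lambda_j$ the kernel of $\pi_*A_\lambda\to\pi_*A$ is countably generated, since $k$ is Noetherian. Enlarge $\Lambda_j$ to a countable directed set $\Lambda_{j+1}$ containing, for each generator of each of these kernels, an index at which it dies. The colimit of the $\pi_*A_\lambda$ over $\bigcup_j\Lambda_j$ is then $\pi_*A$, and a countable directed set has a cofinal sequence.
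\end{proof}

\begin{proof}[Proof of the recognition theorem]
Assume (i). By Proposition \ref{koszulModel}, $A$ is a directed colimit of Koszul algebras over finitely generated $k$-algebras. These are truncated and have countably generated homotopy, so (ii) follows from Lemma \ref{countable}.

Assume (ii), and write $A\simeq\colim A_m$ with $A_m$ truncated for $m\geq1$. Let $B_0=A_0=k$. Given $B_{m-1}\to A_{m-1}$ with $B_{m-1}$ $0$-truncated, apply Proposition \ref{factorization} to the composite $B_{m-1}\to A_m$, for any $n$ such that $A_m$ is $n$-truncated, and set $B_m:=T_{B_{m-1}}A_m$. We obtain a map of sequences $\{B_m\}\to\{A_m\}$ which is termwise acyclic. Then $\colim B_m$ is $0$-truncated and its map to $\colim A_m$ is acyclic, so (i) follows from \eqref{zigzag}.

Finally, under the additional hypotheses, (ii) implies (iii) by Proposition \ref{charZeroProp}(a), and (iii) implies (ii) by Proposition \ref{charZeroProp}(b) and Lemma \ref{countable}.
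\end{proof}

Without any countability assumption, the proof shows that a sequential colimit of truncated algebras is a plus construction, and that a plus construction is a directed colimit of truncated algebras. We do not know whether every such directed colimit is a plus construction, and we have no substitute for (iii) in positive characteristic. For finite objects the answer is the same over every ring $k$.

\begin{cor}\label{finiteCell}
A cellular algebra $A$ with finitely many cells is a plus construction of an ordinary algebra if and only if it is truncated.
\end{cor}
\begin{proof}
The functor $[A,-]$ commutes with directed colimits. So if $A$ is a plus construction, Proposition \ref{koszulModel} shows that it is a homotopy retract of a truncated algebra. The converse is the realization theorem.
\end{proof}

For the rest of this section $k$ is a field. We identify a simplicial non-unital algebra $X$ with the augmentation ideal of $k\oplus X$, and call $X$ \emph{connected} if $\pi_0X=0$. Let $c$ be the cofibrant replacement functor of \cite{RB}, let $QX=X/X^2$, and let $Z$ give a vector space the zero product. The Andr\'e-Quillen homology of $X$ is $H_*X=\pi_*QcX$. The \emph{completion} $X^\wedge$ is the totalization of a cosimplicial algebra with terms $c(ZQc)^{s+1}X$, $s\geq0$, coaugmented by $cX$. Its homotopy spectral sequence is the unstable Adams spectral sequence. Donovan's completeness theorem \cite{Don} states that $cX\to X^\wedge$ is a weak equivalence when $X$ is connected.

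\begin{cor}\label{completions}
A connected simplicial non-unital algebra $Y$ is the completion of an ordinary non-unital algebra $X$ if and only if $k\oplus Y$ is a plus construction of an ordinary algebra. In that case $X=X^2$, and the unstable Adams spectral sequences of $X$ and $Y$ are isomorphic. In particular, such an $X$ exists whenever $Y$ is truncated.
\end{cor}
\begin{proof}
Suppose that $k\oplus Y\simeq R^+_I$. Then $R/I=k$, so $R=k\oplus X$ with $X=I$. We may take $Y$ to be the augmentation ideal of $R_I^+$. The cotangent complex of $R\to R^+_I$ vanishes, so $X\to Y$ is an isomorphism on $H_*$. Each term of the cosimplicial resolution of $X$ is a homotopy invariant functor of $QcX$, so $X\to Y$ induces a levelwise weak equivalence of resolutions. Hence the spectral sequences agree, and $X^\wedge\simeq Y^\wedge\simeq Y$ by the completeness theorem.

Conversely, let $X$ be ordinary with $X^\wedge\simeq Y$. The surjection from $X$ to $X/X^2=\pi_0(cZQcX)$ factors through $\pi_0X^\wedge=0$, so $X=X^2$. Write $(k\oplus X)^+_X=k\oplus Y'$. Then $Y'$ is connected, and the first paragraph gives $Y'\simeq X^\wedge\simeq Y$.
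\end{proof}

As an illustration, we decide when there is an ordinary algebra with the homology of a sphere.

\begin{cor}
Let $n\geq1$. There is an ordinary non-unital $k$-algebra $X$ for which $H_*X$ is one-dimensional and concentrated in degree $n$ if and only if either $n=1$, or $n$ is odd and $k$ has characteristic zero.
\end{cor}
\begin{proof}
Let $S(n)$ be the free simplicial algebra on a class of degree $n$. It is truncated exactly in the cases listed. In characteristic zero its homotopy is exterior or polynomial according to the parity of $n$. In positive characteristic, $\pi_*S(1)$ is exterior, while for $n\geq2$ the homotopy of $S(n)$ is unbounded by Cartan's computation \cite{Car}. If $S(n)$ is truncated, Corollary \ref{completions} provides $X$.

Conversely, given $X$, we have $X/X^2=H_0X=0$. So $(k\oplus X)_X^+=k\oplus Y$ with $Y$ connected and $H_*Y\cong H_*X$. By the Hurewicz theorem \cite[Proposition 3.2.16]{LurieThesis}, $\pi_nY\cong H_nY$, so there is a map $S(n)\to k\oplus Y$ inducing an isomorphism on $H_*$. It is a weak equivalence by the completeness theorem, and then $S(n)$ is truncated by Corollary \ref{finiteCell}.
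\end{proof}

\section{The obstruction in characteristic zero}\label{sec:charZero}

Now let $k$ be a field of characteristic zero. The homotopy theory of $s\calA$ is equivalent to that of non-negatively graded commutative dg $k$-algebras, with differential of degree $-1$; see \cite[I.4]{QRHT}, or \cite[25.1.2.2]{SAG} and \cite[7.1.4.11]{HA}. We pass freely between the two settings. The algebra $K[t]$ becomes the polynomial ring on a class of degree two, with zero differential. An algebra $A$ with $\pi_0A=k$ has a \emph{minimal model}: a cofibrant model $M=(k[W],d)$, free as a graded commutative algebra on a positively graded vector space $W$, such that $dW$ consists of decomposable elements (cf.\ \cite[\S7.2]{Avr}).

For a dg algebra $D$, let $\odd(D)$ be the ideal generated by the elements of odd degree and their differentials, and put $\overline D:=D/\odd(D)$. This quotient is evenly graded and has zero differential. Its use here is adapted from Halperin's finiteness criterion for Sullivan algebras \cite{Hal}. The role of $K[t]$ was suggested by Mathew's residue fields for rational $E_\infty$-rings \cite{Mat}, and part (a) of Proposition \ref{charZeroProp} is a relative of the mapping theorem of F\'elix and Halperin \cite{FH}.

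\begin{lem}\label{notNilpotent}
Suppose that $\pi_0A=k$ and that $A$ is a directed colimit of truncated algebras. For any map $A\to K[t]$, the class $t$ is not nilpotent in $\pi_*(k\Lotimes_AK[t])$.
\end{lem}
\begin{proof}
Write $A=\colim A_\lambda$ in $s\calA$. Replacing each $A_\lambda$ by $A_\lambda\times_{\pi_0A_\lambda}k$ changes neither the colimit nor the higher homotopy groups, so we may assume that $\pi_0A_\lambda=k$. Then $k\Lotimes_AK[t]$ is the homotopy colimit of the $k\Lotimes_{A_\lambda}K[t]$, and a power of $t$ which vanishes in the colimit vanishes at some stage. So we may assume that $A$ is $n$-truncated.

In the derived category of $A$, let $\iota:\mathfrak a\to A$ be the fiber of $A\to k$. The homotopy of $\mathfrak a$ lies in positive degrees, so that of its $(n+1)$-fold tensor power lies in degrees greater than $n$. Hence $\iota^{\otimes(n+1)}$ is zero. (A similar use of boundedness appears in \cite{Sch}.) Let $L=K[t^{\pm1}]$. If $t$ were nilpotent, then $k\Lotimes_AL$ would vanish, and the base change of $\iota$ to $L$ would be an isomorphism. Its $(n+1)$-fold tensor power would then be both zero and an isomorphism onto $L$, which is impossible.
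\end{proof}

\begin{proof}[Proof of Proposition \ref{charZeroProp}]
Let $M=(k[W],d)$ be a minimal model of $A$.

(a) Represent a given map by a map of dg algebras $\varphi:M\to K[t]$. Factor the augmentation of $M$ as a cofibration $M\to F$ followed by a quasi-isomorphism $F\to k$, and let $D=F\otimes_MK[t]$. By Lemma \ref{notNilpotent}, $t$ is not nilpotent in the homology of $D$. By Lemma \ref{oddIdeal}, it is not nilpotent in $\overline D$. Every nonzero homogeneous ideal of $K[t]$ contains a power of $t$, so $K[t]\to\overline D$ is injective. The composite
\[M\overset{\varphi}{\longrightarrow}K[t]\longrightarrow\overline D\]
factors through $F\simeq k$, so it is null. By Lemma \ref{rigidity} it vanishes on $W$. Therefore $\varphi$ vanishes on $W$, and factors through $k$.

(b) We claim that each homogeneous $u\in\overline M$ of positive degree is nilpotent. If not, there is a homomorphism $\psi:\overline M\to K$ of ungraded $k$-algebras, with $K$ a field and $\psi(u)\neq0$. The formula $a\mapsto\psi(a)t^{|a|/2}$, for homogeneous $a$, defines a graded map $\overline M\to K[t]$, and so a map of dg algebras $M\to K[t]$. This map does not vanish on $W$. By Lemma \ref{rigidity} it is not null, contrary to (iii).

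The claim and Lemma \ref{finiteness} show that $M$ is the directed union of its finitely generated dg subalgebras with finite dimensional homology. Directed colimits of dg algebras are homotopy colimits, so this proves (b).
\end{proof}

Condition (iii) is stronger than nilpotence of the homotopy groups. Take $M=k[y_1,y_2,y_3,z]$ with $|y_i|=1$, $|z|=4$ and $dz=y_1y_2y_3$. Every cycle of positive degree lies in the ideal $(y_1,y_2,y_3)$, so any product of four classes of positive degree is zero. Nevertheless $z\mapsto t^2$ defines a map $M\to k[t]$ which is not null, and $M$ is not a plus construction.

\appendix
\section{Odd elements in differential graded algebras}

Throughout, $k$ is a field of characteristic zero, dg algebras are commutative and non-negatively graded, and elements are homogeneous. The ideal $\odd(D)$ and the quotient $\overline D$ are as in Section \ref{sec:charZero}.

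\begin{lem}\label{oddIdeal}
Every even element of $\odd(D)$ can be written as $dw+\sum_{i=1}^ra_ib_i$ with $w$, $a_i$ and $b_i$ odd. An even cycle which is nilpotent in $\overline D$ is nilpotent in the homology of $D$.
\end{lem}
\begin{proof}
An even element of $\odd(D)$ is a sum of products of two odd elements and of terms $c\,dv$ with $c$ even and $v$ odd. The first statement follows from $c\,dv=d(cv)-(dc)v$. Now suppose that $u^N=dw+\sum_{i=1}^ra_ib_i$. The elements $a_ib_i$ commute and square to zero, so
\begin{equation}\label{integral}
(u^N-dw)^{r+1}=0.
\end{equation}
If $u$ is a cycle, expanding \eqref{integral} expresses $u^{N(r+1)}$ as the product of $dw$ with a cycle, and this is a boundary.
\end{proof}

\begin{lem}\label{finiteness}
Suppose that $D_0=k$ and that every element of positive degree in $\overline D$ is nilpotent. Then each finite subset of $D$ lies in a finitely generated dg subalgebra with finite dimensional homology.
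\end{lem}
\begin{proof}
Let $U$ be the set of even elements of positive degree in the given subset. For each $u\in U$, use Lemma \ref{oddIdeal} to choose an equation $u^N=dw+\sum a_ib_i$. Let $O$ be the finite set consisting of the odd elements of the given subset, the elements $du$ for $u\in U$, and all the chosen $w$, $a_i$ and $b_i$. The subalgebra $C$ generated by $U$, $O$ and $dO$ is closed under $d$.

Let $C'\subset C$ be the subalgebra generated by $dO$. It is a Noetherian commutative ring consisting of even cycles. The elements of $O$ square to zero, and those of $U$ are integral over $C'$ by \eqref{integral}. So $C$ is a finitely generated $C'$-module. Its differential is $C'$-linear, so its homology is also a finitely generated $C'$-module. The generators $dO$ of $C'$ are boundaries in $C$, and therefore act as zero on homology. Hence the homology of $C$ is finite dimensional over $k$.
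\end{proof}

\begin{lem}\label{rigidity}
Let $M=(k[W],d)$ be minimal, and let $N$ be an evenly graded algebra with zero differential. A map of dg algebras $\varphi:M\to N$ is null if and only if it vanishes on $W$.
\end{lem}
\begin{proof}
A map which vanishes on $W$ factors through $k$. For the converse, let $\Omega=k[s,ds]$ with $|s|=0$ and $|ds|=-1$. The connective cover of $N\otimes\Omega$ is a path object for $N$, and $M$ is cofibrant. So if $\varphi$ is null, there is a map $h:M\to N\otimes\Omega$ which vanishes on $W$ at $s=0$ and equals $\varphi$ at $s=1$. Since $N$ is evenly graded, $h$ sends even elements into $N[s]$ and odd elements into $N[s]\,ds$.

We show by induction on degree that $h(v)=0$ for every even $v\in W$. By minimality, $dv$ is a linear combination of monomials of length at least two in generators of lower degree. A monomial containing an even generator is killed by $h$, by induction. Any other monomial contains two odd generators, and is killed because $(ds)^2=0$. Thus $d\,h(v)=0$, so the polynomial $h(v)\in N[s]$ is constant. It vanishes at $s=0$, and so it is zero. Hence $\varphi$ vanishes on the even generators, and it vanishes on the odd ones for degree reasons.
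\end{proof}

\begin{thebibliography}{99}

\bibitem{Avr} L.~L. Avramov, \emph{Infinite free resolutions}, in: Six lectures on commutative algebra, Progr. Math. 166, Birkh\"auser, 1998, 1--118.

\bibitem{BDH} G. Baumslag, E. Dyer and A. Heller, \emph{The topology of discrete groups}, J. Pure Appl. Algebra 16 (1980), 1--47.

\bibitem{BK} A.~K. Bousfield and D.~M. Kan, \emph{Homotopy limits, completions and localizations}, Lecture Notes in Math. 304, Springer, 1972.

\bibitem{Car} H. Cartan, \emph{Alg\`ebres d'Eilenberg-MacLane et homotopie}, S\'eminaire Henri Cartan 7, 1954--55.

\bibitem{CRS} D. Chataur, J.~L. Rodr\'\i guez and J. Scherer, \emph{Realizing operadic plus-constructions as nullifications}, $K$-Theory 33 (2004), 1--21.

\bibitem{Don} M. Donovan, \emph{Connected simplicial algebras are Andr\'e-Quillen complete}, arXiv preprint, 2014.

\bibitem{Dri} V. Drinfeld, \emph{On a notion of ring groupoid}, arXiv:2104.07090.

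\bibitem{DK} W.~G. Dwyer and D.~M. Kan, \emph{Calculating simplicial localizations}, J. Pure Appl. Algebra 18 (1980), 17--35.

\bibitem{Ell} G.~J. Ellis, \emph{Higher dimensional crossed modules of algebras}, J. Pure Appl. Algebra 52 (1988), 277--282.

\bibitem{FH} Y. F\'elix and S. Halperin, \emph{Rational L.-S. category and its applications}, Trans. Amer. Math. Soc. 273 (1982), 1--37.

\bibitem{GR} O. Gabber and L. Ramero, \emph{Almost ring theory}, Lecture Notes in Math. 1800, Springer, 2003.

\bibitem{Hal} S. Halperin, \emph{Finiteness in the minimal models of Sullivan}, Trans. Amer. Math. Soc. 230 (1977), 173--199.

\bibitem{HS} F. Hebestreit and P. Scholze, \emph{A note on higher almost ring theory}, arXiv:2409.01940.

\bibitem{KT} D.~M. Kan and W.~P. Thurston, \emph{Every connected space has the homology of a $K(\pi,1)$}, Topology 15 (1976), 253--258.

\bibitem{Law} T. Lawson, \emph{The plus construction, Bousfield localization, and derived completion}, preprint, 2009.

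\bibitem{Liv} M. Livernet, \emph{On a plus-construction for algebras over an operad}, $K$-Theory 18 (1999), 317--337.

\bibitem{Lod} J.-L. Loday, \emph{Spaces with finitely many non-trivial homotopy groups}, J. Pure Appl. Algebra 24 (1982), 179--202.

\bibitem{LurieThesis} J. Lurie, \emph{Derived algebraic geometry}, Ph.D. thesis, MIT, 2004.

\bibitem{HA} J. Lurie, \emph{Higher algebra}, 2017.

\bibitem{SAG} J. Lurie, \emph{Spectral algebraic geometry}, 2018.

\bibitem{Mat} A. Mathew, \emph{Residue fields for a class of rational $\mathbf{E}_\infty$-rings and applications}, J. Pure Appl. Algebra 221 (2017), 707--748.

\bibitem{QHA} D. Quillen, \emph{Homotopical algebra}, Lecture Notes in Math. 43, Springer, 1967.

\bibitem{QRHT} D. Quillen, \emph{Rational homotopy theory}, Ann. of Math. 90 (1969), 205--295.

\bibitem{RB} A. Radulescu-Banu, \emph{Cofibrance and completion}, Ph.D. thesis, MIT, 1999.

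\bibitem{Sch} T. Sch\"urg, \emph{Quillen's finiteness conjecture for the cotangent complex in positive characteristic}, arXiv:2610.03208.

\end{thebibliography}

\end{document}
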